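\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\st}{\preceq}

\title{The random walk web distance in the horizontal direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At each vertex of the directed square lattice, let a fair coin make one outgoing edge free, and charge one unit for the other. The free edges form coalescing random walks, and the passage time is the random walk web distance of Vet\H{o} and Vir\'ag. We determine its asymptotics in the horizontal direction, where it was known only to grow logarithmically. There are constants $\mu,\sigma\in(0,\infty)$ such that the distance over $n$ steps is asymptotically normal with mean $\mu\log n$ and variance $\sigma^2\log n$.

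The Gaussian law persists for transversal displacements $o(n^{1/2}(\log n)^{3/4})$. At that scale the limit becomes the sum of independent Gaussian and Tracy--Widom variables. We also show that the distances to several targets are asymptotically a log-correlated Gaussian vector. The proofs explore the lattice from the target by nested bubbles, iterating a construction that resembles the vein introduced for the Brownian marble.
\end{abstract}

\section{Introduction and overview}

Run a simple random walk from every point of a planar spacetime lattice, and let walks merge when they meet. A traveller may ride these walks for free, but pays one unit for every step taken against them. The cheapest fare between two points is the \textbf{random walk web distance}, introduced by Vet\H{o} and Vir\'ag \cite{VV}. A traveller who must drift at a positive speed pays a linear fare, whose fluctuations belong to the KPZ class.

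The horizontal direction, in which the walks themselves move, is different. A free ride brings the traveller to within about $\sqrt n$ of a destination $n$ steps ahead, and the whole cost lies in hitting it exactly. One expects a bounded payment at each of the logarithmically many scales between $\sqrt n$ and $1$. Vet\H{o} and Vir\'ag showed that the horizontal distance grows only logarithmically, and left its precise asymptotics open. Is there a growth constant, and are the fluctuations Gaussian? To the best of our knowledge, neither question has been answered since. In this article we show that both answers are positive.

\subsection{Preliminaries}

Let $V=\{(t,x)\in\mathbb Z^2: t\ge0,\ t+x\text{ even}\}$ and $o=(0,0)$. From each $(t,x)\in V$ with $t\geq1$ there are directed edges to its \textbf{successors} $(t-1,x\pm1)$. Paths thus run towards time zero. This is the mirror image of the usual convention, and it lets our explorations run forwards in time.

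\begin{definition}
Let $(\xi_w)_{w\in V}$ be independent uniform signs, called \textbf{coins}. The edge from $w=(t,x)$ to $(t-1,x+\xi_w)$ has cost $0$, and the other edge from $w$ has cost $1$. The distance $D(w,w')$ is the least total cost of a directed path from $w$ to $w'$. For $A\subset V$ we put $D(w,A)=\min_{w'\in A}D(w,w')$.
\end{definition}

Throughout, $n$ tends to infinity through the even integers, $\Rightarrow$ denotes convergence in law, and $Z$ is a standard Gaussian variable. For even $x$ we write
\[
D_n(x)=D\big((n,x),o\big).
\]

\subsection{The horizontal distance}

Our main result is the following.

\begin{theorem}\label{thm:main}
There are constants $\mu\in(0,1/\log4]$ and $\sigma\in(0,\infty)$ such that
\[
\frac{D_n(0)}{\log n}\to\mu\quad\text{almost surely},\qquad\text{and}\qquad
\frac{D_n(0)-\mu\log n}{\sigma\sqrt{\log n}}\Rightarrow Z.
\]
\end{theorem}

The centring is exactly $\mu\log n$. This requires more than convergence of the lattice model at each scale, because the errors from all the scales must add up to $o(\sqrt{\log n})$. The constants are defined by a system of reflected Brownian motions in Theorem \ref{thm:vein}. We do not have closed formulas for them.

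\subsection{Further distributional properties}

The next result describes how KPZ fluctuations appear when the direction is tilted. Let $\chi$ have the GUE Tracy--Widom law and be independent of $Z$.

\begin{theorem}\label{thm:cross}
Let $x=x_n$ be even integers with $x^2/4n=(a^3+o(1))(\log n)^{3/2}$, where $a\in[0,\infty)$. Then
\[
\frac{D_n(x)-\mu\log n-x^2/4n}{\sqrt{\log n}}\Rightarrow \sigma Z-a\chi .
\]
\end{theorem}

The case $a=0$ covers all $x=o(n^{1/2}(\log n)^{3/4})$. We may also fix the starting point and vary the target.

\begin{theorem}\label{thm:field}
Let $y_1,\dots,y_p$ be even integers depending on $n$, with $y_i=O(\sqrt n)$ and
\[
\log(1+|y_i-y_j|^2)=a_{ij}\log n+o(\sqrt{\log n})
\]
for constants $a_{ij}$. Then
\[
\left(\frac{D((n,0),(0,y_i))-\mu\log n}{\sigma\sqrt{\log n}}\right)_{1\le i\le p}
\]
converges in law to the centred Gaussian vector with covariances $1-a_{ij}$.
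\end{theorem}

\subsection{Bubbles and veins}

Our terminology comes from a similar construction in the work of Johnston, Kyprianou, Rogers and Schertzer on the Brownian marble \cite{JKRS}. They study a point by following its dual web path and recording the bubbles that contain this path. The boundaries of these bubbles are two Brownian motions reflected off the dual path, a configuration they call a \emph{vein}. Veins can be coupled so that they stay nested, and Brownian scaling turns the geometry into a renewal problem for the gap between the two boundaries.

The sets of vertices within distance $1,2,3,\dots$ of $o$ are also bubbles along a dual path, and each is a vein drawn around the previous one. The distance from time $n$ is essentially the number of these bubbles that close before time $n$.

In the marble, fragmentation resets the vein and so gives exact renewals. Here nothing is reset, and each bubble depends on the entire shape of the last. In place of renewals we use nesting, together with a gap estimate that holds for every shape. A bubble is contained in a square, and its vein contains a square of comparable size. The logarithm of the size is therefore a random walk up to bounded errors.

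\subsection{Related work}

Vet\H{o} and Vir\'ag \cite{VV} constructed the diffusive limit of $D$, the Brownian web distance, and proved that its shear limit is given by the Airy process. The description of distance level sets by iterated Skorokhod reflection is theirs. We derive the version we need in Section \ref{sec:level}, and use no result of \cite{VV}.

Convergence to the directed landscape was proved by Dauvergne and Zhang \cite{DZ}, and a dynamical version of the model was recently studied by Ransford, Vet\H{o} and Vir\'ag \cite{RVV}. For the related Bernoulli--exponential model \cite{BC}, Vet\H{o} \cite{Veto} analysed passage times to a half-line near the diagonal. A half-line target involves one family of reflected paths, and is exactly solvable. A point target involves two families that annihilate each other, and this is the source of the logarithm.

Reflection between forward and dual paths goes back to Soucaliuc, T\'oth and Werner \cite{STW}; see also Warren \cite{Warren}. Deducing a central limit theorem from approximate additivity by repeated halving is a known device, used for instance in \cite{LeGall,MS}. The Brownian approximation of thin last passage problems in Section \ref{sec:cross} follows \cite{BS,BM}.

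\subsection{Overview}

\begin{itemize}
\item In Section \ref{sec:vein} we introduce the iterated vein and prove limit theorems for its duration, uniformly in the initial bubble.
\item In Section \ref{sec:lattice} we explore the lattice by bubbles. We trap this exploration between two iterated veins at all scales at once, and deduce a central limit theorem for the cost of crossing an annulus.
\item In Section \ref{sec:proofs} we prove Theorems \ref{thm:main}--\ref{thm:field}.
\end{itemize}

We use $\PP$ for the lattice model and $\bP_b$ for the iterated vein started from $b$. The letter $C$ denotes absolute constants that may change from line to line, $\Phi$ is the distribution function of $Z$, and $\st$ denotes stochastic domination.

\section{The iterated vein}\label{sec:vein}

\subsection{Bubbles and their veins}

\begin{definition}
A \textbf{bubble} is a triple $b=(\tau,u,v)$, where $\tau>0$ and $u,v:[0,\tau]\to\mathbb R$ are continuous with $u+v\ge0$. We call $\tau$ its \textbf{duration}, $u+v$ its \textbf{gap}, and
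\[
|b|=\max\{\tau,(\max u+\max v)^2\}
\]
its \textbf{size}. The \textbf{square} of size $S$ is the bubble with $\tau=S$ and $u=v=\sqrt S/2$.
\end{definition}

One should picture the region $\{(t,x):0\le t\le\tau,\ -v(t)\le x\le u(t)\}$.

\begin{definition}\label{df:vein}
Given a bubble $b$ and continuous functions $B,B'$ on $[0,\infty)$, set for $t\ge0$
\begin{equation}\label{eq:reflect}
\begin{split}
u^+(t)&=\max_{s\le t\wedge\tau}\,[u(s)+B(t)-B(s)],\\
v^+(t)&=\max_{s\le t\wedge\tau}\,[v(s)+B'(t)-B'(s)],
\end{split}
\end{equation}
and let $\tau^+=\inf\{t\ge\tau:u^+(t)+v^+(t)=0\}$. The \textbf{vein} of $b$ driven by $(B,B')$ is the bubble $b^+=(\tau^+,u^+,v^+)$.

Under $\bP_b$, the \textbf{iterated vein} is the sequence $b_0=b$, $b_j=b_{j-1}^+$, where the $j$th step is driven by $(B_j,B_j')$ and all these functions are independent standard Brownian motions. We write $b_j=(\tau_j,u_j,v_j)$, $Y_j=\log|b_j|$ and $\mathcal F_j=\sigma(B_i,B_i':i\le j)$.
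\end{definition}

Thus two Brownian motions reflect off the sides of $b$ while it lasts, and then run freely until they meet. If $u=-v$ is an independent Brownian path, then up to time $\tau$ this is the vein of \cite{JKRS} without fragmentation. Its gap is then $\sqrt2$ times a Bessel-$3$ process \cite{Warren}. The construction commutes with spatial shifts and, in law, with Brownian scaling.

The aim of this section is the following result.

\begin{theorem}\label{thm:vein}
There are $\gamma\in[\log4,\infty)$ and $\varsigma\in(0,\infty)$ such that $k^{-1}\log\tau_k\to\gamma$ holds $\bP_b$-almost surely for every $b$, and
\[
\lim_{k\to\infty}\ \sup_b\ \sup_{y\in\mathbb R}\Big|\bP_b\big(\log\tau_k-\log|b|\le\gamma k+y\varsigma\sqrt k\big)-\Phi(y)\Big|=0 .
\]
\end{theorem}

The constants in the introduction are
\begin{equation}\label{eq:constants}
\mu=1/\gamma,\qquad \sigma^2=\varsigma^2/\gamma^3 .
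\end{equation}

We begin with nesting. Say that $b$ \textbf{fits into} $\tilde b$ at time $\theta\ge0$ if $\theta+\tau\le\tilde\tau$ and, for some $c\in\mathbb R$,
\[
u(t)+c\le\tilde u(\theta+t),\qquad v(t)-c\le\tilde v(\theta+t)\qquad(0\le t\le\tau).
\]
In that case $|b|\le|\tilde b|$. Every $b$ fits at time $0$ into $b^+$, and also into the square of size $|b|$.

\begin{lemma}\label{lem:nest}
Suppose that $b$ fits into $\tilde b$ at time $\theta$. Drive $\tilde b^+$ by $(B,B')$, and drive $b^+$ by $(B(\theta+\cdot)-B(\theta),B'(\theta+\cdot)-B'(\theta))$. Then $b^+$ fits into $\tilde b^+$ at time $\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:reflect}, $u^+(t)+c\le\tilde u^+(\theta+t)$ and $v^+(t)-c\le\tilde v^+(\theta+t)$ for all $t\ge0$. Hence $u^++v^+\le0$ at time $\tilde\tau^+-\theta\ge\tau$. Since $u^++v^+\geq0$ at time $\tau$, we get $\tau^+\le\tilde\tau^+-\theta$.
\end{proof}

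\subsection{The vein of an arbitrary bubble}

Let $X_k$ denote a variable with the law of $Y_k$ when $b_0$ is the square of size $1$. Then $X_0=0$ and $X_k\ge0$. The next lemma collects the one-step estimates. The point is that they do not depend on the shape of $b$.

\begin{lemma}\label{lem:step}
Let $b$ be any bubble, and drive $b^+$ by independent standard Brownian motions.
\begin{enumerate}
\item We have $\tau^+\ge\Theta\tau$, where $1/\Theta$ has the arcsine law on $(0,1)$.
\item A square of size $\rho|b|$ fits into $b^+$ at time $\tau$, where $\rho\in(0,1]$ is a function of $(b,B,B')$ with $\bP_b(\rho<\varepsilon)\le C\varepsilon^{1/6}$ for all $\varepsilon>0$.
\item For every $K>0$ we have $\inf_b\bP_b(Y_1-Y_0\ge K)>0$.
\item The variable $X_1$ has finite second moment.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may take $|b|=1$. Put $W=B+B'$. Since $u+v\ge0$,
\begin{equation}\label{eq:gap}
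u^+(t)+v^+(t)\ge W(t)-\min_{[0,\tau]}W\qquad(t\ge\tau).
\end{equation}

(1) Let $\Theta\tau$ be the first time after $\tau$ at which the right side of \eqref{eq:gap} vanishes. By L\'evy's theorem, $\Theta$ has the law of the first zero after time $1$ of a Brownian motion. Hence $1/\Theta$ is arcsine distributed.

(2) Let $g=u^+(\tau)+v^+(\tau)$. We claim that
\begin{equation}\label{eq:gsmall}
\bP_b(g<\varepsilon)\le2\varepsilon^{2/3}.
\end{equation}
We may assume $\varepsilon\le1/2$. By \eqref{eq:gap}, $g$ stochastically dominates $\sqrt{2\tau}|Z|$, so the probability is at most $\varepsilon/\sqrt\tau$.

It is also at most $8\tau$. This is trivial if $\tau=1$. Otherwise $\max u+\max v=1$. Evaluating \eqref{eq:reflect} at maximisers of $u$ and $v$ then shows that $g$ is at least $1$ plus a centred Gaussian variable of variance at most $2\tau$, and Chebyshev's inequality applies. Now $\min(8\tau,\varepsilon/\sqrt\tau)\le(8\tau)^{1/3}(\varepsilon/\sqrt\tau)^{2/3}$ gives \eqref{eq:gsmall}.

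After time $\tau$, the curves $u^+$ and $v^+$ are free Brownian motions. Let $g^2T$ be the time that passes before one of them has moved by $g/4$. The law of $T$ is fixed, and Doob's inequality gives $\bP_b(T<\varepsilon)\le C\varepsilon$. During this time $b^+$ contains a horizontal strip of width $g/2$. We may thus take $\rho=\min\{1,g^2T,g^2/4\}$, and for $\varepsilon<1/16$,
\[
\bP_b(\rho<\varepsilon)\le\bP_b(g<\varepsilon^{1/4})+\bP_b(T<\varepsilon^{1/2})\le C\varepsilon^{1/6}.
\]

(3) By \eqref{eq:gsmall}, $g\ge1/8$ with probability at least $1/2$. On that event, the gap stays positive for a further time $e^K$ with conditional probability bounded below in terms of $K$ alone.

(4) Let $b$ be the unit square. Then $g$ has finite mean, and $\tau^+-1$ has the law of $g^2/2Z^2$ with $Z$ independent of $g$. So $\bP_b(\tau^+>M)\le CM^{-1/2}$. Moreover $\max u^++\max v^+\le1+2\max|B|+2\max|B'|$, where all maxima are over $[0,\tau^+]$. Splitting according to whether $\tau^+>\sqrt M$, and using Markov's inequality, we get $\bP_b(|b^+|>M)\le CM^{-1/4}$. Thus $X_1$ has an exponential tail.
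\end{proof}

Applying (1) at every step, we obtain
\begin{equation}\label{eq:theta}
\tau_k\ge\tau_0\,\Theta_1\cdots\Theta_k,
\end{equation}
where the $\Theta_j>1$ are independent and identically distributed, with $\bE\log\Theta_j=\log4$.

\subsection{Approximate additivity}

Let $\mathcal W(U,U')$ be the quadratic Wasserstein distance between the laws of two real variables. Recall that it equals the $L^2$ distance between their quantile functions. Consequently,
\begin{equation}\label{eq:sandwich}
U-E\st U'\st U+E'\quad\Longrightarrow\quad \mathcal W(U,U')\le\|E\|_2+\|E'\|_2 .
\end{equation}
Indeed, the quantile function of $U'$ lies between those of $U-E$ and $U+E'$. These are within $\|E\|_2$ and $\|E'\|_2$ of the quantile function of $U$.

\begin{proposition}\label{prop:add}
For every bubble $b$ and all $k,l\ge0$,
\begin{align}
\mathcal W(Y_k-Y_0,\,X_k)&\le C\quad\text{under }\bP_b,\label{eq:forget}\\
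\mathcal W(X_{k+l},\,X_k+X_l')&\le C,\label{eq:add}
\end{align}
where $X'_l$ is a copy of $X_l$ independent of $X_k$.
\end{proposition}

\begin{proof}
Since $b$ fits into the square of size $|b|$, Lemma \ref{lem:nest} and scaling give $Y_k-Y_0\st X_k$. By the Markov property, it follows that $X_{k+1}\st X_k+X_1'$. In particular, every $X_k$ has finite second moment.

For a lower bound, condition on $\mathcal F_1$ and start an iterated vein from the square in Lemma \ref{lem:step}(2). Drive it by the Brownian motions $B_j,B_j'$, $j\ge2$, shifted in time by $\tau_0$. By Lemma \ref{lem:nest}, its $k$th bubble fits into $b_{k+1}$. Altogether,
\[
X_k-\log(1/\rho)\ \st\ Y_{k+1}-Y_0\ \st\ X_k+X_1',
\]
where $\rho$ is independent of $X_k$.

By Lemma \ref{lem:step} and \eqref{eq:sandwich}, $\mathcal W(Y_{k+1}-Y_0,X_k)\le C$ for every $b$. Taking the unit square for $b$ gives $\mathcal W(X_{k+1},X_k)\le C$, and the triangle inequality proves \eqref{eq:forget}.

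For \eqref{eq:add}, start from the unit square and apply \eqref{eq:forget} to $Y_{k+l}-Y_k$ conditionally on $\mathcal F_k$. Then average, using the convexity of $\mathcal W^2$ under mixtures.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vein}}

\begin{proof}
\textbf{The mean.} By \eqref{eq:add}, $|\bE X_{k+l}-\bE X_k-\bE X_l|\le C$. Fekete's lemma gives a finite $\gamma$ with $|\bE X_k-\gamma k|\le C$, and $\gamma\ge\log4$ by \eqref{eq:theta}. By \eqref{eq:forget}, there is a constant $C_0$ such that
\begin{equation}\label{eq:mean}
|\bE_bY_k-Y_0-\gamma k|\le C_0\qquad\text{for all }b\text{ and }k.
\end{equation}

\textbf{The Gaussian limit.} Let $\bar X_k=X_k-\bE X_k$ and $s_k=\|\bar X_k\|_2$. Fix $m\ge1$, and let $d(q)$ be the $\mathcal W$-distance between $\bar X_{qm}$ and a sum of $q$ independent copies of $\bar X_m$. Centring does not increase $\mathcal W$, and independent centred errors are orthogonal. Thus \eqref{eq:add} yields
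\[
d(q+q')\le C+\sqrt{d(q)^2+d(q')^2},\qquad d(1)=0 .
\]
Hence $\max_{q\le2^{j+1}}d(q)\le C+\sqrt2\max_{q\le2^j}d(q)$. It follows that $d(q)\le C\sqrt q$, with $C$ independent of $m$.

In particular $|s_{qm}/\sqrt{qm}-s_m/\sqrt m|\le C/\sqrt m$. Exchanging $q$ and $m$ shows that $s_m/\sqrt m$ is a Cauchy sequence. Call its limit $\varsigma$.

Now write $k=qm+r$ with $0\le r<m$. By \eqref{eq:add}, $\mathcal W(\bar X_k,\bar X_{qm})\le C+s_r$. The classical central limit theorem holds in the metric $\mathcal W$, so
\[
\limsup_{k\to\infty}\mathcal W\big(\bar X_k/\sqrt k,\ s_mZ/\sqrt m\big)\le C/\sqrt m .
\]
Letting $m\to\infty$ gives $\mathcal W(\bar X_k/\sqrt k,\varsigma Z)\to0$.

\textbf{Positivity of the variance.} Start from the unit square, fix $k$, and consider the martingale $M_j=\bE[Y_k\mid\mathcal F_j]$ for $j\le k$. By \eqref{eq:mean} and the Markov property,
\[
M_{j+1}-M_j\ge Y_{j+1}-Y_j-\gamma-2C_0 .
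\]
Apply Lemma \ref{lem:step}(3) with $K=\gamma+2C_0+1$. Each increment of $M$ is then at least $1$ with probability at least some $c>0$, which does not depend on $j$ or $k$. Therefore $s_k^2\ge ck$, and $\varsigma>0$.

\textbf{From size to duration.} Let $\rho_k$ be the variable of Lemma \ref{lem:step}(2) at the $k$th step. Then $\tau_k\ge\rho_k|b_{k-1}|$, so
\[
0\le Y_k-\log\tau_k\le(Y_k-Y_{k-1})+\log(1/\rho_k).
\]
The right side is bounded in $L^2$, uniformly in $b$ and $k$. Together with \eqref{eq:forget}, this shows that $(\log\tau_k-Y_0-\gamma k)/\sqrt k$ converges to $\varsigma Z$ in $\mathcal W$, uniformly in $b$. Since $\varsigma Z$ has a bounded density, the distribution functions converge uniformly as well.

Finally, $\bE_b(\log\tau_k-Y_0-\gamma k)^2\le Ck$. The almost sure limit follows from the Borel--Cantelli lemma along $k=j^2$ and the monotonicity of $\tau_k$.
\end{proof}

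\section{Exploring the lattice by bubbles}\label{sec:lattice}

\subsection{The level sets of the distance}\label{sec:level}

For $A\subset V$, let $\partial A$ be the set of vertices with a successor in $A$. Let $A^+$ be the set of vertices whose free path, including its starting point, meets $A\cup\partial A$. Given a deterministic set $A_0$, put $A_j=A_{j-1}^+$. Then
\begin{equation}\label{eq:level}
\{w:D(w,A_0)\le k-1\}\subset A_k\subset\{w:D(w,A_0)\le k\}.
\end{equation}
Both inclusions follow by induction on $k$. For the first, follow an optimal path up to its first edge of cost $1$.

\begin{definition}
A \textbf{lattice bubble} is a bubble $(\tau,u,v)$ with integer duration in which $u$ and $v$ are linearly interpolated paths with steps $\pm1$, started at odd integers, and $u+v>0$ on $[0,\tau)$. We identify it with the set $\{(t,x)\in V:t<\tau,\ -v(t)<x<u(t)\}$.
\end{definition}

For an integer $r\ge1$, the box
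\[
Q_r=\{(t,x)\in V:t<r^2,\ |x|\le r\}
\]
is a lattice bubble, with $u=v$ alternating between $r$ and $r+1$. Its size is $(2r+2)^2$, and $Q_1=\{o\}$.

\begin{lemma}\label{lem:chain}
If $A_0$ is a lattice bubble, then so is every $A_j=(\tau_j,u_j,v_j)$, and the $\tau_j$ are strictly increasing. The sequence $(A_j)$ has the law of the following one. Let $S_j,S_j'$, $j\ge1$, be independent simple random walks started at $0$. For integers $t\ge0$, set
\begin{equation}\label{eq:lattice}
u_j(t)=\max_{s\in\mathbb Z,\ 0\le s\le t\wedge\tau_{j-1}}[\hat u_{j-1}(s)+S_j(t)-S_j(s)],
\end{equation}
where $\hat u(0)=u(0)$ and $\hat u(s)=u(s-1)+1$ for $s\ge1$. Define $v_j$ in the same way from $v_{j-1}$ and $S_j'$, and let $\tau_j$ be the first zero of $u_j+v_j$.
\end{lemma}

\begin{proof}
First let $A=(\tau,u,v)$ be deterministic, and build $A^+$ column by column. In column $0$ it agrees with $A$. Suppose that column $t-1$ of $A^+$ is nonempty and has boundaries $-v^+(t-1)$ and $u^+(t-1)$.

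In column $t$, the vertices strictly between these two heights have both successors in $A^+$. The two vertices at these heights have exactly one successor in $A^+$, and the remaining vertices have none. Put
\[
\zeta_t=-\xi_{(t,u^+(t-1))},\qquad \zeta_t'=\xi_{(t,-v^+(t-1))}.
\]
Taking the vertices of $\partial A$ into account, we get
\[
u^+(t)=\begin{cases}\max\{u^+(t-1)+\zeta_t,\ u(t-1)+1\},&t\le\tau,\\ u^+(t-1)+\zeta_t,&t>\tau,\end{cases}
\]
and likewise for $v^+$ with $\zeta'_t$. The steps of $u^+$ and $v^+$ are $\pm1$, and the gap is positive up to and including time $\tau$.

The two coins used in column $t$ sit at distinct vertices, chosen by looking only at earlier columns. So the $\zeta_t$ and $\zeta_t'$ are independent uniform signs. Solving the recursion gives \eqref{eq:lattice}, and $\tau^+<\infty$ by recurrence.

It remains to check that successive steps use independent randomness. Given the earlier columns, the coin at $w$ affects membership of $w$ in $A_1,\dots,A_k$ only if $w$ has a successor in $A_k$. By induction over columns, the event $\{A_1=a_1,\dots,A_k=a_k\}$ therefore depends only on the coins in $\partial a_k$. The set $a_k^+$ does not depend on these coins, which proves the Markov property.
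\end{proof}

We interpolate the walks linearly, and use \eqref{eq:lattice} to define $u_j$ and $v_j$ at all times. Since $\hat u-u\in\{0,2\}$ at integer times, for all real $t\ge0$ we have
\begin{equation}\label{eq:three}
\Big|u_j(t)-\max_{s\le t\wedge\tau_{j-1}}[u_{j-1}(s)+S_j(t)-S_j(s)]\Big|\le3,
\end{equation}
and likewise for $v_j$. Indeed, the difference is at most $2$ at integer times, and both terms are $1$-Lipschitz in $t$.

\subsection{Comparison with the iterated vein}

The Koml\'os--Major--Tusn\'ady theorem \cite{KMT} couples a simple random walk $S$ with a Brownian motion $B$ so that, for some $c>0$,
\[
\PP\Big(\max_{t\le m}|S(t)-B(t)|>C\log m+x\Big)\le Ce^{-cx}\qquad(m\ge2,\ x\ge0).
\]
We couple each $S_j$ and $S_j'$ in this way with Brownian motions $B_j$ and $B_j'$, independently. Then
\begin{equation}\label{eq:kmt}
|S_j(t)-B_j(t)|\vee|S_j'(t)-B_j'(t)|\le K_j(1+t)^{1/8}\qquad(t\ge0),
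\end{equation}
where the $K_j$ are identically distributed with finite mean.

Closing times are not stable under small perturbations, so \eqref{eq:kmt} cannot simply be iterated. We absorb the errors instead into drifts of small total entropy.

\begin{proposition}\label{prop:compare}
For every $\eta\in(0,1)$ there is $T(\eta)\geq1$ with the following property. Let $A_0$ be a lattice bubble of duration at least $T(\eta)$. Then $(A_j)$ can be coupled with two sequences of bubbles $(\underline b_j)$ and $(\overline b_j)$ so that:
\begin{itemize}
\item the law of each sequence is within total variation distance $C\eta$ of $\bP_{A_0}$;
\item with probability at least $1-C\eta$, we have $\underline\tau_j\le\tau_j\le\overline\tau_j$ for all $j\ge0$.
\end{itemize}
\end{proposition}

The proof uses the following estimate for the iterated vein. Let $\mathcal G_\eta$ be the event that, for all $j\ge1$ and all $t\in[\tau_{j-1},\tau_j]$,
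\begin{equation}\label{eq:good}
u_j(t)+v_j(t)+\frac{2\eta}{j}\big(t^{1/4}-\tau_{j-1}^{1/4}\big)>\frac{j^3t^{1/8}}{\eta}.
\end{equation}

\begin{lemma}\label{lem:good}
For $\eta\in(0,1)$ there is a constant $C_\eta$ such that $\bP_b(\mathcal G_\eta^c)\le C_\eta\tau_0^{-1/96}$ for every bubble $b$ of duration $\tau_0\ge1$.
\end{lemma}

\begin{proof}
Fix $j$, and write $\tau=\tau_{j-1}$ and $\varepsilon=\tau^{-1/16}$. We claim that \eqref{eq:good} holds for this $j$ if
\[
\rho_j\ge\varepsilon\qquad\text{and}\qquad\tau^{1/16}>4\eta^{-2}j^4.
\]
For $t\in[\tau,(1+\varepsilon)\tau]$, Lemma \ref{lem:step}(2) shows that the gap is at least $\sqrt{\varepsilon\tau}=\tau^{15/32}$. This exceeds $\eta^{-1}j^3(2\tau)^{1/8}$. For $t\ge(1+\varepsilon)\tau$ we have $t^{1/4}-\tau^{1/4}\ge\varepsilon t^{1/4}/8\ge t^{3/16}/8$. The second term in \eqref{eq:good} then exceeds the right side, which proves the claim.

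The conditional probability of failure at step $j$ is thus at most
\[
C\tau^{-1/96}+\big(4\eta^{-2}j^4\tau^{-1/16}\big)^{1/6}\le C_\eta\, j\,\tau_{j-1}^{-1/96}.
\]
By \eqref{eq:theta}, $\bE_b\tau_{j-1}^{-1/96}\le\tau_0^{-1/96}\kappa^{j-1}$ for a constant $\kappa<1$. Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Let $f(t)=t\wedge t^{1/4}$, so that $\int_0^\infty f'(t)^2\,\mathrm dt<\infty$. Start both sequences from $A_0$. At step $j$, drive $\overline b_j$ by $(B_j+\eta f/j,\,B_j'+\eta f/j)$ and $\underline b_j$ by $(B_j-\eta f/j,\,B_j'-\eta f/j)$.

By the Cameron--Martin theorem, each of these two driving families has relative entropy $\sum_j(\eta/j)^2\int f'^2\le C\eta^2$ with respect to independent Brownian motions. Pinsker's inequality gives the first assertion.

Choose $T(\eta)$ so that the bound in Lemma \ref{lem:good} is at most $\eta$. Put
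\[
E_j=\sum_{i\le j}(2K_i+3),\qquad e_j(t)=E_j(1+t)^{1/8}.
\]
By Markov's inequality, with probability at least $1-C\eta$ we have $E_j\le j^3/4\eta$ for all $j$. In that case
\begin{equation}\label{eq:e}
2e_j(t)\le j^3t^{1/8}/\eta\qquad(j\ge1,\ t\ge1).
\end{equation}
We work on the event that \eqref{eq:e} holds and that both sequences belong to $\mathcal G_\eta$. It has probability at least $1-C\eta$.

\textbf{Upper comparison.} We show by induction that $\tau_j\le\overline\tau_j$, and that $u_j\le\overline u_j+e_j$ and $v_j\le\overline v_j+e_j$ on $[0,\tau_j]$. This is clear for $j=0$.

Assume it for $j-1$. Combining \eqref{eq:three}, \eqref{eq:kmt} and \eqref{eq:reflect}, and using that $f$ is increasing, we get for all $t\ge0$
\begin{align*}
u_j(t)&\le e_j(t)+\max_{s\le t\wedge\overline\tau_{j-1}}[\overline u_{j-1}(s)+B_j(t)-B_j(s)]\\
&\le\overline u_j(t)+e_j(t)-\frac\eta j\big(f(t)-f(t\wedge\overline\tau_{j-1})\big).
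\end{align*}
The same holds for $v_j$. Add the two inequalities at $t=\overline\tau_j$, where the gap of $\overline b_j$ is zero. By \eqref{eq:good} and \eqref{eq:e}, we find $u_j(t)+v_j(t)<0$. Hence $\tau_j\le\overline\tau_j$.

\textbf{Lower comparison.} We show by induction that $\underline\tau_j\le\tau_j$, and that $\underline u_j\le u_j+e_j$ and $\underline v_j\le v_j+e_j$ on $[0,\underline\tau_j]$. The hypothesis for $j-1$ gives, as above,
\[
\underline u_j(t)\le u_j(t)+e_j(t)-\frac\eta j\big(f(t)-f(t\wedge\underline\tau_{j-1})\big)\qquad(t\ge0),
\]
and likewise for $\underline v_j$. Suppose that $\tau_j<\underline\tau_j$. Then $t=\tau_j$ lies in $[\underline\tau_{j-1},\underline\tau_j]$, and $u_j(t)+v_j(t)=0$. Adding the two inequalities and using \eqref{eq:e} contradicts \eqref{eq:good}. Hence $\underline\tau_j\le\tau_j$.
\end{proof}

When $A_0=Q_r$, define
\[
N_r(t)=\min\{k\ge0:\tau_k>t\}.
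\]
For integer $t$, this is the index of the first bubble that reaches column $t$.

\begin{cor}\label{cor:N}
Almost surely, $N_1(t)/\log t\to\mu$ as $t\to\infty$. Moreover, along any sequence of pairs $(r,t)$ with $L=\log(t/r^2)\to\infty$,
\[
\frac{N_r(t)-\mu L}{\sigma\sqrt L}\Rightarrow Z .
\]
\end{cor}

\begin{proof}
Fix $\eta$. If $r^2\ge T(\eta)$, we apply Proposition \ref{prop:compare} to $A_0=Q_r$, and note that $\log|Q_r|=\log r^2+O(1)$. For each of the finitely many other values of $r$, we apply it conditionally on $A_{k_0}$, where $k_0=\lceil T(\eta)\rceil$. This bubble has duration at least $k_0$ and almost surely finite size.

Since Theorem \ref{thm:vein} is uniform in the initial bubble, we obtain
\[
\limsup_{k\to\infty}\ \sup_{r\ge1}\ \sup_y\Big|\PP\big(\log(\tau_k/r^2)\le\gamma k+y\varsigma\sqrt k\big)-\Phi(y)\Big|\le C\eta .
\]
We also obtain that $k^{-1}\log\tau_k\to\gamma$ with probability at least $1-C\eta$.

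Let $\eta\to0$, and recall that $\{N_r(t)\le k\}=\{\tau_k>t\}$. The almost sure statement follows at once. For $k=\lfloor\mu L+y\sigma\sqrt L\rfloor$, the definition \eqref{eq:constants} gives $(L-\gamma k)/\varsigma\sqrt k\to-y$. Therefore $\PP(N_r(t)\le k)\to\Phi(y)$.
\end{proof}

\subsection{Crossing an annulus}

\begin{definition}
For integers $1\le r<s$, the \textbf{crossing cost} $M(r,s)$ is the minimum, over directed paths from $V\setminus Q_s$ to $Q_r$, of the total cost of those edges of the path that start in $Q_s\setminus Q_r$.
\end{definition}

The crossing cost depends only on the coins in $Q_s\setminus Q_r$.

\begin{proposition}\label{prop:annulus}
Along any sequence of pairs $(r,s)$ with $L=\log(s^2/r^2)\to\infty$,
\[
\frac{M(r,s)-\mu L}{\sigma\sqrt L}\Rightarrow Z .
\]
\end{proposition}

\begin{proof}
Cut an optimal path at its first visit to $Q_r$, and at its last earlier visit to $V\setminus Q_s$. This shows that $M(r,s)$ is within $1$ of $\min_{w\notin Q_s}D(w,Q_r)$. By \eqref{eq:level}, it is within $2$ of
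\[
k^*=\min\{k:A_k\not\subset Q_s\},\qquad\text{where }A_0=Q_r.
\]
Clearly $k^*\le N_r(s^2)$.

For a lower bound, let $t=s^2L^{-4}$, which exceeds $r^2$ once $L$ is large. Let $k=N_r(t)-1$, so that $\tau_k\le t$. With probability tending to one, $k\le2\mu L$. On that event \eqref{eq:lattice} bounds both $u_k$ and $v_k$ on $[0,\tau_k]$ by
\[
r+1+\sum_{j\le2\mu L}\Big(2+2\max_{[0,t]}|S_j|+2\max_{[0,t]}|S_j'|\Big).
\]
This quantity has expectation at most $r+1+CL\sqrt t=o(s)$. So with probability tending to one, $A_k\subset Q_s$ and hence $k^*\ge N_r(t)$.

Since $\log(t/r^2)=L-4\log L$, Corollary \ref{cor:N} gives the same limit for the upper and the lower bound.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We use the sequence $(A_j)$ as realised in Lemma \ref{lem:chain}. By \eqref{eq:level}, it determines all distances to $A_0$ up to an error of $1$.

The index $N_1(t)$ is a stopping time for the sequence of pairs $(S_j,S_j')$. The walks with larger indices are therefore independent of $N_1(t)$, and are again independent simple random walks. If $A_0=\{o\}$ and $j>N_1(t)$, then \eqref{eq:lattice} gives, for integers $0\le s\le s'\le t$,
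\begin{equation}\label{eq:alive}
u_j(s')\ge u_{j-1}(s)+S_j(s')-S_j(s),\qquad u_{j-1}(0)=1,
\end{equation}
and likewise for $v_j$. In particular $u_j(s')\ge u_{j-1}(s')$ and $u_j(s')\ge1+S_j(s')$.

\subsection{The law of large numbers}

\begin{proof}[Proof of the almost sure limit in Theorem \ref{thm:main}]
Take $A_0=\{o\}$. By \eqref{eq:level}, $D_n(0)\ge N_1(n)-1$.

For the upper bound, let $N=N_1(2^{i+1})$. Let $m_i$ be the least $m$ such that one of $S_{N+1},\dots,S_{N+m}$, and also one of $S'_{N+1},\dots,S'_{N+m}$, is nonnegative throughout $[2^i,2^{i+1}]$. By \eqref{eq:alive}, $(n,0)\in A_{N+m_i}$ for every even $n\in[2^i,2^{i+1}]$. Thus $D_n(0)\le N_1(2^{i+1})+m_i$ for these $n$.

By Donsker's theorem there is $c>0$ such that $\PP(m_i>m)\le2(1-c)^m$ for all $i$ and $m$. So $m_i=O(\log i)$ almost surely, and Corollary \ref{cor:N} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cross}}\label{sec:cross}

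The central limit theorem in Theorem \ref{thm:main} is the case $x=0$ of Theorem \ref{thm:cross}. By symmetry we assume $x\ge0$. Write
\[
\ell=\log n,\qquad J=x^2/4n,\qquad r=\lfloor\sqrt n\,e^{-\ell^{1/4}}\rfloor,
\]
and consider the last passage values
\[
G_m=\max_{0=s_0\le s_1\le\dots\le s_m=n}\ \sum_{i=1}^m[S_i(s_i)-S_i(s_{i-1})].
\]
They are nondecreasing in $m$, and the maximum over real $s_i$ is attained at integers. Define
\begin{align*}
H&=\min\{m\ge1:G_m\ge x\},\\
H^*&=\min\Big\{m\ge1:G_m+2m+r+1+\max_{[0,r^2]}|S_1|\ge x\Big\}.
\end{align*}

\begin{lemma}\label{lem:H}
Both $(H-J)/\sqrt\ell$ and $(H^*-J)/\sqrt\ell$ converge in law to $-a\chi$.
\end{lemma}

\begin{proof}
Let $G_m^B$ be defined as $G_m$, but with the Brownian motions $B_i$ in place of the walks. Then $G^B_m/\sqrt n$ has the law of the largest eigenvalue of an $m\times m$ GUE matrix \cite{Bary,GTW}. Consequently \cite{TW}, the variable
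\[
\chi_m=m^{1/6}\big(G_m^B/\sqrt n-2\sqrt m\big),
\]
whose law does not depend on $n$, converges in law to $\chi$ as $m\to\infty$. In particular the family $(\chi_m)_{m\geq1}$ is tight.

Fix $y$ and let $m=\lfloor J+y\sqrt\ell\rfloor$. If $m<1$, then $\PP(H\le m)=\PP(H^*\le m)=0$. Otherwise $1\le m\le\ell^2$ for large $n$. By \eqref{eq:kmt}, $|G_m-G_m^B|\le2(1+n)^{1/8}\sum_{i\le m}K_i$. This error and the extra terms in the definition of $H^*$ are $o(\sqrt n\,m^{-1/6})$ in probability. Hence $\PP(H\le m)$ and $\PP(H^*\le m)$ both have the form $\PP(\chi_m+\epsilon_n\ge z)$, where $\epsilon_n\to0$ in probability and
\[
z=\frac{2m^{1/6}(J-m)}{\sqrt J+\sqrt m}.
\]

If $a>0$, then $m\to\infty$ and $z\to-y/a$. Both probabilities then tend to $\PP(-a\chi\le y)$.

If $a=0$ and $y>0$, then $z\le-(m-J)m^{-1/3}\to-\infty$, so both probabilities tend to $1$.

If $a=0$, $y<0$ and $m\ge1$, then $J\ge|y|\sqrt\ell$. We have $z\ge\sqrt J/2$ when $m<J/2$, and $z\ge\frac12|y|\sqrt\ell\,J^{-1/3}$ otherwise. Thus $z\to\infty$, and both probabilities tend to $0$.
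\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
\textbf{Upper bound.} Take $A_0=\{o\}$ and $N=N_1(n)$. Form $G_m$ and $H$ from the walks $S_{N+1},S_{N+2},\dots$, and let $H'$ be the least $i\ge1$ with $S'_{N+i}(n)\ge0$. Iterating \eqref{eq:alive} gives $u_{N+m}(n)\ge1+G_m$. It also gives $v_{N+m}(n)\ge1$ for $m\ge H'$. Therefore
\[
D_n(x)\le N+\max(H,H').
\]
Here $H$ is independent of $N$, and $H'$ has a geometric tail. By Corollary \ref{cor:N} and Lemma \ref{lem:H}, the right side, centred by $\mu\ell+J$ and divided by $\sqrt\ell$, converges in law to $\sigma Z-a\chi$.

\textbf{Lower bound.} Count separately the edges of a path that start inside and outside $Q_r$. This gives
\[
D_n(x)\ge M(1,r)+D((n,x),Q_r).
\]
The two terms are independent, since the first depends on coins in $Q_r$ and the second on coins outside $Q_r$.

Now take $A_0=Q_r$. If $(n,x)\in A_m$, then iterating \eqref{eq:lattice} gives
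\[
x<u_m(n)\le r+1+2m+\max_{[0,r^2]}|S_1|+G_m .
\]
The term involving $S_1$ accounts for the freedom to leave $A_0$ at any time up to $r^2$. Thus $m\ge H^*$, and \eqref{eq:level} yields $H^*-1\st D((n,x),Q_r)$.

So $D_n(x)+1$ stochastically dominates the sum of $M(1,r)$ and an independent copy of $H^*$. Since $\log r^2=\ell+o(\sqrt\ell)$, Proposition \ref{prop:annulus} and Lemma \ref{lem:H} show that this sum has the same limit as the upper bound, under the same normalisation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:field}}

We bound each distance from below by a sum of independent crossing costs. The bound must be sharp, because it already has the correct limit law.

\begin{proof}
Write $\ell=\log n$. The hypotheses imply that $a_{ij}\in[0,1]$, $a_{ii}=0$ and $a_{ik}\le\max(a_{ij},a_{jk})$. Let $0=\alpha_0<\dots<\alpha_q=1$ list the elements of $\{0,1\}\cup\{a_{ij}\}$. For each $h<q$, the condition $a_{ij}\le\alpha_h$ defines an equivalence relation on $\{1,\dots,p\}$. Let $c_h(i)$ be the class of $i$. For each class $c$, let $y_c$ be one of the $y_i$ with $i\in c$.

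Choose $\omega\to\infty$ with $\omega=o(\sqrt\ell)$ such that $|\log(1+|y_i-y_j|^2)-a_{ij}\ell|\le\omega$ for all $i,j$. Put
\[
r_h=\lceil e^{\alpha_h\ell/2+\omega}\rceil,\qquad s_h=\lfloor e^{\alpha_{h+1}\ell/2-\omega}\rfloor .
\]
Then $s_h=o(r_{h+1})$. Two targets in the same class at level $h$ are at distance $o(r_h)$. The distance between targets in different classes, divided by $s_h$, tends to infinity.

To each class $c$ at level $h$ attach the annulus $(0,y_c)+(Q_{s_h}\setminus Q_{r_h})$, and let $M_{h,c}$ be its crossing cost. For large $n$ these annuli are pairwise disjoint. To see this, consider two of them, with labels $(h,c)$ and $(h',c')$, where $h\le h'$. If $c\subset c'$, then $h<h'$, and the outer box of the first lies in the inner box of the second. Otherwise their outer boxes are disjoint.

The $M_{h,c}$ are therefore independent. By Proposition \ref{prop:annulus}, jointly in $(h,c)$,
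\[
\frac{M_{h,c}-\mu(\alpha_{h+1}-\alpha_h)\ell}{\sigma\sqrt\ell}\Rightarrow\sqrt{\alpha_{h+1}-\alpha_h}\,Z_{h,c},
\]
where the $Z_{h,c}$ are independent standard Gaussian variables.

The vertex $(n,0)$ lies outside every outer box, and $(0,y_i)$ lies in the inner box of $c_h(i)$ for every $h$. Hence
\[
U_i:=\frac{D((n,0),(0,y_i))-\mu\ell}{\sigma\sqrt\ell}\ \ge\ U_i':=\frac{\sum_{h<q}M_{h,c_h(i)}-\mu\ell}{\sigma\sqrt\ell}.
\]
The vector $(U_i')$ converges to the centred Gaussian vector with covariances
\[
\sum_{h<q:\ \alpha_h\ge a_{ij}}(\alpha_{h+1}-\alpha_h)=1-a_{ij}.
\]
In particular $U_i'\Rightarrow Z$. By translation invariance and Theorem \ref{thm:cross}, also $U_i\Rightarrow Z$. The nonnegative variable $\arctan U_i-\arctan U_i'$ thus has expectation tending to zero. Since both sequences are tight, $U_i-U_i'\to0$ in probability. The vectors $(U_i)$ and $(U_i')$ therefore have the same limit.
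\end{proof}

\end{document}
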